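\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=3cm]{geometry}

\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\TL}{\mathcal{TL}}
\newcommand{\SymSp}{\mathbf{SymSp}}
\newcommand{\FrSp}{\mathbf{FrSp}}
\newcommand{\Sym}{\mathbf{Sym}}
\newcommand{\Repp}{\slt\text{-}\mathbf{fdMod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cu}{\mathsf{cup}}
\newcommand{\ca}{\mathsf{cap}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ot}{\otimes}
\newcommand{\qb}[2]{{\textstyle\genfrac{[}{]}{0pt}{}{#1}{#2}}}

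\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Symmetric webs, divided differences and roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the commutative rings over which webs describe the symmetric powers of the vector representation of quantum $\slt$ and their duals. If $q$ is not a root of unity in any residue field of positive characteristic, then we give a presentation with vertices of valence at most four. Over every other ring, for example $\Z$ or $\Z[q^{\pm1/2}]$, no set of vertices of bounded valence generates. At a root of unity in characteristic zero we add edges for Frobenius twists, and show that the additive closure of the resulting web category is ribbon equivalent to the non-semisimple category of all finite-dimensional modules.
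\end{abstract}

\maketitle

\section{Introduction}

\subsection{Temperley--Lieb diagrams and symmetric webs}

The intertwiners between tensor powers of the vector representation $V$ of quantum $\slt$ form the Temperley--Lieb category $\TL$. This goes back to Rumer, Teller and Weyl~\cite{RTW}, and it holds over every commutative ring and for every invertible $q$, see~\cite{El,Tu}. For generic $q$ each finite-dimensional module is a sum of symmetric powers of $V$. Rose and Tubbenhauer gave each symmetric power an edge of its own and, adapting the Howe duality method of~\cite{CKM}, proved the following.

\begin{theorem}[\cite{RT}]\label{thm-rt}
Over $\C(q)$, the additive closure of the category of symmetric $\slt$-webs is monoidally equivalent to the category $\Repp$ of finite-dimensional modules. After adjoining $q^{1/2}$, the equivalence is braided.
\end{theorem}

Their proof realizes symmetric powers as images of Jones--Wenzl projectors. If some quantum number is not invertible, then a symmetric power is in general only a quotient of a tensor power. It need not be self-dual, and it need not lie in the Karoubi envelope of $\TL$. This raises the question of how far genericity can be removed from Theorem~\ref{thm-rt}.

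The later presentations known to us leave this question open. Symmetric webs for $\mathfrak{gl}_n$ are treated for generic $q$ in~\cite{TVW,LT}, and Latifi and Tubbenhauer~\cite{LT} ask whether their integral presentation describes symmetric powers and their duals. The equivalences in~\cite{El,Br,Tu} allow arbitrary $q$, but they describe tilting modules. At a root of unity, Ostrik~\cite{Os} studied tensor functors out of the whole abelian category, and Chin~\cite{Ch} described its indecomposable objects and its stable Green ring in characteristic zero. Higgins and Tambe~\cite{HT} expressed Steinberg's tensor product formula by skein identities.

In this paper we find the exact range of rings and parameters in which symmetric powers have a web calculus, and we give a presentation throughout that range.

\subsection{A reminder on symmetric powers}

Let $R$ be a commutative ring with a unit $A$, and put $q=A^2$. We write $[a]$ and $\qb{a}{b}$ for the balanced quantum numbers and binomials in $q$. A \textit{module} is a type $1$ weight module for Lusztig's divided power form of quantum $\slt$ which is finitely generated and projective over $R$. Modules form a ribbon category with unit $\one$ and braiding $\beta$. We use the ribbon structure for which $V$ is symmetrically self-dual of dimension $-[2]$, see~\cite{ST}.

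Let $x,y$ be the basis of $V$ of weights $1,-1$, let $\cu=x\ot y-q^{-1}y\ot x$, and let $\ca$ be the matching pairing. The \textit{symmetric power} $S_a$ is the degree $a$ part of $T(V)/(\cu)$. It is the dual Weyl module of highest weight $a$. Multiplication gives the \textit{merge} $m_{a,b}\colon S_a\ot S_b\to S_{a+b}$. Since $\cu$ is primitive for the braiding $A^3\beta_{V,V}$, the algebra $T(V)/(\cu)$ is a braided bialgebra. The \textit{split} $s_{a,b}\colon S_{a+b}\to S_a\ot S_b$ is $q^{-ab}$ times the corresponding component of its coproduct. With $\beta_{a,b}=\beta_{S_a,S_b}$, the \textit{standard relations} are associativity of merges, coassociativity of splits, and
\begin{gather}
m_{a,b}s_{a,b}=\qb{a+b}{a},\qquad m_{b,a}\beta_{a,b}=A^{ab}m_{a,b},\qquad \text{twist of }S_a=(-1)^aA^{a(a+2)},\label{eq-digon}\\
s_{a',b'}m_{a,b}=\sum_{\substack{i+j=a,\ k+l=b\\ i+k=a',\ j+l=b'}}q^{-il}A^{jk}\,(m_{i,k}\ot m_{j,l})(1\ot\beta_{j,k}\ot1)(s_{i,j}\ot s_{k,l}),\label{eq-ms}\\
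\ca\circ\cu=-[2],\qquad \beta_{1,1}=A+A^{-1}\cu\circ\ca,\qquad m_{1,1}\circ\cu=0.\label{eq-kauff}
\end{gather}
Relation~\eqref{eq-ms} replaces the square switch and the ladder formula for crossings in~\cite{RT}; compare~\cite{Br,LT}. Together with~\eqref{eq-kauff} it gives the dumbbell relation of~\cite{RT}.

Let $\mu_a\colon V^{\ot a}\to S_a$ and $\nu_a\colon S_a\to V^{\ot a}$ be the iterated merge and split, so that $\mu_a\nu_a=[a]!$. Let $\omega_a\colon\one\to S_a\ot S_a$ be $\mu_a\ot\mu_a$ applied to $a$ nested cups, and put
\[
c_{a,b}=(m_{a-1,1}\ot m_{1,b-1})(1\ot\cu\ot1)\colon S_{a-1}\ot S_{b-1}\to S_a\ot S_b.
\]
Writing $\doteq$ for equality up to a factor $\pm A^e$ in each term, we have
\begin{equation}\label{eq-formulas}
\begin{gathered}
E^{(t)}x^uy^v\doteq\qb{v}{t}x^{u+t}y^{v-t},\qquad F^{(t)}x^uy^v\doteq\qb{u}{t}x^{u-t}y^{v+t},\\
s_{a,b}(x^uy^v)\doteq\sum_{i+j=a}\qb{u}{i}\qb{v}{j}\,x^{i}y^{j}\ot x^{u-i}y^{v-j},\qquad
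\omega_a\doteq\sum_v\qb{a}{v}\,x^{a-v}y^v\ot x^vy^{a-v}.
\end{gathered}
\end{equation}

A \textit{word} is a tensor product of letters $S_a$ and $S_a^*$. It is \textit{upward} if it contains no duals. Let $\Sym_R$ be the category of words and all intertwiners between them. The \textit{valence} of a morphism is the total number of letters in its source and target.

\subsection{Main results}

Our webs are ribbon graphs with coupons as in~\cite{Tur}, read from bottom to top. Edges labeled $V$ are unoriented, while thicker edges are oriented.

\begin{definition}(\textbf{The symmetric spider over $R$})\label{def-sp}
Let $\SymSp_R$ be the $R$-linear ribbon category generated by objects $S_a$ for $a\geq1$, with $V=S_1$ symmetrically self-dual and $S_0=\one$, by merges and splits, and by vertices
\[
\delta_a\colon S_a\ot S_a\to S_{a-1}\ot S_{a-1}\quad(a\geq1),\qquad \partial_{a,z}\colon S_a\to S_{a-2}\quad(a\geq2).
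\]
Here $z$ runs over the elements of $R$ with $z\Phi_a(q^2)=0$, where $\Phi_a$ is the $a$-th cyclotomic polynomial, and $\partial_{a,z}$ is $R$-linear in $z$. We impose the standard relations and the following ones.
\begin{itemize}
\item The \textit{thick Kauffman relation} $\beta_{a,a}=A^{a^2}+c_{a,a}\delta_a$, that is,
\begin{equation}\label{eq-thick}
\begin{tikzpicture}[baseline=.55cm,scale=.65,very thick]
\draw (1,0) node[below]{\tiny$a$}--(0,2);
\draw[white,line width=6pt] (0,0)--(1,2);
\draw (0,0) node[below]{\tiny$a$}--(1,2);
\end{tikzpicture}
=A^{a^2}
\begin{tikzpicture}[baseline=.55cm,scale=.65,very thick]
\draw (0,0) node[below]{\tiny$a$}--(0,2) (1,0) node[below]{\tiny$a$}--(1,2);
\end{tikzpicture}
+\;
\begin{tikzpicture}[baseline=.55cm,scale=.65,very thick]
\draw (0,0) node[below]{\tiny$a$}--(0,2) (1,0) node[below]{\tiny$a$}--(1,2);
\draw[thin] (0,1.7) to[out=-50,in=230] node[above]{\tiny$1$} (1,1.7);
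\draw[fill=white] (-.2,.35) rectangle (1.2,1);
\node at (.5,.67){\tiny$\delta_a$};
\end{tikzpicture}
\end{equation}
\item The \textit{Leibniz rule}: $\delta_1=A^{-1}\ca$ and, on $S_b\ot S_b\ot V\ot V$ for $b\geq1$,
\begin{equation}\label{eq-leib}
\delta_{b+1}M^-_{b+1}=A^{-1}M^+_b(\delta_b\ot\beta_{1,1})+A^{b^2-b-1}(1\ot1\ot\ca)-A^{b^2+b+1}(q-q^{-1})(1\ot u_b).
\end{equation}
Here $M_a^+=(m_{a-1,1}\ot m_{a-1,1})(1\ot\beta_{a-1,1}\ot1)$, the web $M_a^-$ is the same with $\beta_{1,a-1}^{-1}$ in place of $\beta_{a-1,1}$, and $u_b=m_{b-1,1}(1\ot\ca\ot1)(s_{b-1,1}\ot1\ot1)$.
\item The \textit{torsion relations}
\begin{equation}\label{eq-tors}
c_{a-1,1}\partial_{a,z}=z\,s_{a-1,1},\qquad \partial_{a,z}\ot\partial_{a,z'}=\partial_{a,z'}\ot\partial_{a,z}.
\end{equation}
\end{itemize}
\end{definition}

\begin{example}
For $A=1$ the vertex $\delta_a$ is the divided difference
\[
f(x_1,y_1;x_2,y_2)\mapsto\frac{f(x_2,y_2;x_1,y_1)-f(x_1,y_1;x_2,y_2)}{x_1y_2-y_1x_2}.
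\]
On a product of two binary forms this is, up to sign, their B\'ezoutian.
\end{example}

In Lemma~\ref{lem-functor} we construct a ribbon functor $\Gamma\colon\SymSp_R\to\Sym_R$. We call $R$ \textit{admissible} if no homomorphism from $R$ to a field of positive characteristic sends $q$ to a root of unity.

\begin{theorem}\label{thm-main}
The following are equivalent.
\begin{enumerate}
\item[(a)] The ring $R$ is admissible.
\item[(b)] The functor $\Gamma\colon\SymSp_R\to\Sym_R$ is an equivalence of ribbon categories.
\item[(c)] For some $N$, the morphisms of valence at most $N$ generate $\Sym_R$ as an $R$-linear monoidal category.
\end{enumerate}
\end{theorem}

Thus we have a presentation over every $\Q$-algebra and for every $q$. In particular, we have one over $\C$ at all roots of unity, and over $\C[q^{\pm1/2}]$. Over $\Z$, over $\Z[q^{\pm1/2}]$ and over finite fields, no choice of further vertices of bounded valence makes $\Gamma$ full.

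Now let $\kk$ be a field of characteristic zero. If no $[a]$ with $a\geq1$ vanishes, then Theorem~\ref{thm-main} describes all of $\Repp$, as in Theorem~\ref{thm-rt}. Otherwise $q^2$ has finite order $\ell\geq2$, and we need more edges.

\begin{definition}(\textbf{The Frobenius spider})\label{def-fr}
Let $\FrSp_\kk$ be the ribbon category obtained from $\SymSp_\kk$, whose edges we call black, by adjoining the following.
\begin{itemize}
\item Red edges $L_n$ for $n\geq1$, with $L=L_1$ symmetrically self-dual and $L_0=\one$. They come with merges and splits, subject to the standard relations for the parameter $B=A^{\ell^2}$ in place of $A$.
\item Vertices $\iota\colon L\to S_\ell$ and $\rho\colon S_{2\ell-1}\to S_{\ell-1}\ot L$, and vertices $d_n\colon S_{n\ell}\to S_{\ell-2}\ot L_{n-1}$ for $n\geq2$. With $d_1=\partial_{\ell,1}$, the relations are
\begin{gather}
\beta_{S_a,L}\beta_{L,S_a}=q^{\ell a},\qquad(\iota\ot\iota)\cu_L=\omega_\ell,\qquad \rho=\big(m_{\ell-1,\ell}(1\ot\iota)\big)^{-1},\label{eq-fr1}\\
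d_1\iota=0,\qquad d_{n+1}m_{n\ell,\ell}(1\ot\iota)=(1\ot m^{\mathrm{red}}_{n-1,1})(d_n\ot1)\quad(n\geq1).\label{eq-fr2}
\end{gather}
\item Edges $P_r$ for $0\leq r\leq\ell-2$, each with two vertices $P_r\rightleftarrows V^{\ot(2\ell-2-r)}$ whose composites are $1$ and $e_r$. Here $e_r$ is a fixed Temperley--Lieb idempotent for the indecomposable tilting module of highest weight $2\ell-2-r$; formulas are in~\cite{MS}.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm-all}
Let $\kk$ be a field of characteristic zero in which $q^2$ has finite order $\ell\geq2$. The additive closure of $\FrSp_\kk$ is ribbon equivalent to the category $\Repp$ of all finite-dimensional modules.
\end{theorem}

As in Theorem~\ref{thm-rt}, no Karoubi envelope is needed.

Section~\ref{sec-proofs} proves both presentations. Next to an edge labeled by the Steinberg module $S_{\ell-1}$, every web reduces to Temperley--Lieb diagrams. (Steinberg modules are used to split morphisms in a similar way in~\cite{BEO}.) Modulo such edges, relation~\eqref{eq-thick} makes $S_\ell$ invertible, and the surviving webs can be listed. Section~\ref{sec-p} proves the implication (c)$\Rightarrow$(a).

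\section{The proofs}\label{sec-proofs}

\subsection{Divided differences and Frobenius twists}

We call a direct summand of a sum of tensor powers of $V$ \textit{tilting}. We use the following standard facts; see~\cite{El,Tu} for (F1), \cite{APW,Do,Tu} for (F2), and~\cite{APW,AT,Ch} for (F3).

\begin{enumerate}
\item[(F1)] Over any $R$, the functor from $\TL$ to modules is fully faithful. In particular, $\Hom$-spaces between tilting modules commute with base change.
\item[(F2)] If $T$ is tilting and $M$ has a \textit{good filtration}, that is, one with factors $S_a$, then $\Ext^i(T,M)=0$ for $i>0$. Over a field, $\dim\Hom(\one,M)$ is the number of factors $S_0$. Also over a field, the bounded homotopy category of tilting modules is equivalent to the bounded derived category of modules.
\item[(F3)] In the setting of Theorem~\ref{thm-all}, let $L_k$ be the simple module of highest weight $k\ell$. The $L_k$ obey the classical Clebsch--Gordan rule. The simple modules are the $S_r\ot L_k$ with $0\leq r\leq\ell-1$, and those with $r=\ell-1$ are projective. Projective and injective modules coincide. For $r\leq\ell-2$, the image $P_r$ of $e_r$ is the projective cover of $S_r$. For such $r$ and $n\geq1$, the module $S_{n\ell+r}$ has length two, socle $S_r\ot L_n$ and head $S_{\ell-2-r}\ot L_{n-1}$. In a non-semisimple block the simples can be numbered $M_1,M_2,\dots$ so that the projective cover of $M_i$ has Loewy layers $M_i$, $M_{i-1}\oplus M_{i+1}$, $M_i$, where $M_0=0$.
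\end{enumerate}

Over any $R$ and for $a,b\geq1$ we have an exact sequence
\begin{equation}\label{eq-ses}
0\to S_{a-1}\ot S_{b-1}\xrightarrow{c_{a,b}}S_a\ot S_b\xrightarrow{m_{a,b}}S_{a+b}\to0.
\end{equation}
Indeed, $m_{a,b}$ is the cokernel of $c_{a,b}$ by definition, and comparing ranks shows that $c_{a,b}$ is injective. In particular, upward words have good filtrations.

\begin{lemma}\label{lem-functor}
There is a ribbon functor $\Gamma\colon\SymSp_R\to\Sym_R$ which sends merges, splits, cups and caps to the maps of the same names.
\end{lemma}

\begin{proof}
By~\eqref{eq-digon}, merging kills $\beta_{a,a}-A^{a^2}$. It also kills $zs_{a-1,1}$, because $z[a]=0$. So by~\eqref{eq-ses} there are unique intertwiners $\delta_a$ and $\partial_{a,z}$ satisfying~\eqref{eq-thick} and the first relation in~\eqref{eq-tors}. As a linear map, $\partial_{a,z}$ is $z$ times a map independent of $z$. This gives the second relation in~\eqref{eq-tors}.

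It suffices to check~\eqref{eq-leib} over $\Z[A^{\pm1}]$, and hence over $\Q(A)$. Put $a=b+1$ and $c=c_{a,a}$. Isotopy and the second relation in~\eqref{eq-digon} give
\[
\beta_{a,a}M_a^-=M_a^+(\beta_{b,b}\ot\beta_{1,1}),\qquad M_a^+(c_{b,b}\ot1\ot1)=A^{-1}cM_b^+,\qquad M_a^+(1\ot1\ot\cu)=A^{-b}c.
\]
Moreover,
\[
\beta_{b,1}=A^{2b}\beta_{1,b}^{-1}-A^b(q-q^{-1})\,c_{1,b}(1\ot\ca)(s_{b-1,1}\ot1).
\]
This is clear on the summand $S_{b+1}$ of $S_b\ot V$. After precomposition with $c_{b,1}$ it becomes the identity $-A^{-b-2}=-A^{3b+2}+A^b(q-q^{-1})[b+1]$. Consequently,
\[
M_a^+=A^{2b}M_a^--A^b(q-q^{-1})\,c\,(1\ot u_b).
\]
Expanding $\beta_{b,b}$ by~\eqref{eq-thick} now gives
\[
\beta_{a,a}M_a^-=A^{-1}cM_b^+(\delta_b\ot\beta_{1,1})+A^{b^2-b-1}c\,(1\ot1\ot\ca)+A^{b^2+1}M_a^+.
\]
Substitute the formula for $M_a^+$, subtract $A^{a^2}M_a^-$ and cancel the injective map $c$. The result is~\eqref{eq-leib}.
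\end{proof}

Call a web \textit{plain} if it is obtained by composition, tensor product and linear combination from black merges, splits, upward crossings, the $\delta_a$, and cups and caps on $V$. The next lemma is our substitute for the Jones--Wenzl recursion.

\begin{lemma}\label{lem-split}
If $[a+1]$ is a unit, then $m_{a-1,1}\ot1\colon S_{a-1}\ot V\ot S_{a-1}\to S_a\ot S_{a-1}$ has a plain section in $\SymSp_R$.
\end{lemma}

\begin{proof}
Write $m=m_{a-1,1}$. By~\eqref{eq-thick},
\[
A^{a^2}(1_{S_a}\ot m)=\beta_{a,a}(1\ot m)-c_{a,a}\delta_a(1\ot m).
\]
Both terms on the right have the form $(m\ot1)w$ with $w$ plain. Now compose with $1\ot s_{a-1,1}$ and close the rightmost $V$-strand. By~\eqref{eq-ms}, this partial trace of $s_{a-1,1}m$ is $-[2]q^{1-a}-q^2[a-1]=-[a+1]$. So a unit multiple of the identity of $S_a\ot S_{a-1}$ has the form $(m\ot1)w'$ with $w'$ plain.
\end{proof}

\begin{lemma}\label{lem-frob}
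Suppose that $[\ell]=0$ in $R$ and that $[t]$ is a unit whenever $\ell\nmid t$. Let $L_n\subset S_{n\ell}$ be the span of the monomials in $x^\ell$ and $y^\ell$. Then $L_n$ is a submodule, $\omega_{n\ell}$ lies in $L_n\ot L_n$, and $s_{a,b}$ kills $L_n$ if $\ell\nmid a$. The merges $S_{\ell-1}\ot L_n\to S_{n\ell+\ell-1}\leftarrow L_n\ot S_{\ell-1}$ are isomorphisms.
\end{lemma}

\begin{proof}
If $\ell\mid v$ and $\ell\nmid t$, then $[t]\qb{v}{t}=[v]\qb{v-1}{t-1}=0$, so $\qb{v}{t}=0$. The first three claims now follow from~\eqref{eq-formulas}. The two merges are bijections on monomials, up to units.
\end{proof}

We will use that $\Phi_\ell(q^2)=0$ implies
\begin{equation}\label{eq-sign}
q^{\ell(\ell-1)}=(-1)^{\ell-1}.
\end{equation}

\begin{lemma}\label{lem-functor2}
In the setting of Theorem~\ref{thm-all}, the functor $\Gamma$ extends to a ribbon functor $\FrSp_\kk\to\Repp$.
\end{lemma}

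\begin{proof}
Send $L_n$ and $P_r$ to the modules of the same names, $\iota$ to the inclusion, and $\cu_L$ to $\omega_\ell\in L\ot L$. This element is non-degenerate by~\eqref{eq-formulas}, and it is rotation invariant because nested cups are. On $L\ot L\cong L_2\oplus\one$ the braiding has eigenvalues $B$ and $(-1)^\ell A^{-\ell(\ell+2)}$, the inverse of the twist. By~\eqref{eq-sign} the latter equals $-B^{-3}$, and the dimension $2(-q)^\ell$ of $L$ equals $-B^2-B^{-2}$. So the red circle and Kauffman relations hold. Since $B^2=\pm1$, all red Jones--Wenzl projectors exist, with images $L_n$. The other red relations follow by specializing the generic identities between these projectors.

The generators $E,F$ act by zero on $L$, and the terms of degree $t\geq\ell$ in the quasi-$R$-matrix carry the factor $[t]!=0$. Hence only the diagonal part of the $R$-matrix contributes to $\beta_{S_a,L}\beta_{L,S_a}$, which is therefore $q^{\ell a}$. The inverse $\rho$ exists and $d_1\iota=0$, both by Lemma~\ref{lem-frob}.

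Finally, suppose that $d_n\neq0$ has been defined. By (F3), the space
\[
\Hom(S_{n\ell}\ot L,S_{\ell-2}\ot L_n)\cong\Hom\big(S_{n\ell},S_{\ell-2}\ot(L_{n-1}\oplus L_{n+1})\big)
\]
is a line. As $m_{n\ell,\ell}(1\ot\iota)$ is surjective, a unique non-zero multiple $d_{n+1}$ of the projection of $S_{(n+1)\ell}$ to its head satisfies~\eqref{eq-fr2}.
\end{proof}

\subsection{Webs next to a Steinberg edge}\label{sub-st}

Here and in Subsection~\ref{sub-stable} we treat two cases together. In the \textit{black case}, $R$ is local and admissible, and $\cW$ is the additive Karoubi envelope of $\SymSp_R$. In the \textit{red case}, $R=\kk$ is as in Theorem~\ref{thm-all}, $\cW$ is the additive Karoubi envelope of $\FrSp_\kk$, and words may contain red letters. The edges $P_r$ do not change $\cW$, so we omit them.

Let $\ell\geq 2$ be minimal such that $[\ell]$ is not a unit, and put
\[
\St=S_{\ell-1},\qquad\Sigma=S_\ell,\qquad D=S_{\ell-2}.
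\]
The residue field has characteristic zero, and $q^2$ has order $\ell$ there. So $\Phi_a(q^2)$ is a unit for $a\neq\ell$, and the only torsion vertices are $\partial_z=\partial_{\ell,z}$ with $z[\ell]=0$. For $a=n\ell+r$ with $0\leq r<\ell$, consider the iterated merge
\[
\varphi_a\colon\Sigma^{\ot n}\ot V^{\ot r}\to S_a.
\]
A multiple $\psi_a$ of the iterated split is a section of $\varphi_a$, because $\qb{i\ell}{\ell}$ has residue $\pm i$ and $[n\ell+1],\dots,[n\ell+r]$ are units. Every proper split of $\Sigma$ is a multiple of $(\mu_i\ot\mu_{\ell-i})\nu_\ell$, so it factors through $s_{\ell-1,1}$.

If all quantum numbers are units, then we put $\St=\one$ instead. In that situation there are no torsion vertices, and $\nu_a/[a]!$ is a plain section of $\mu_a$.

By (F1), the additive Karoubi envelope of $\TL$ embeds in $\cW$. We call its objects and morphisms \textit{thin}, and we note that $\Gamma$ is fully faithful on this subcategory. For an upward black word $X$, let $\mu_X\colon T_X\to X$ be the tensor product of the maps $\mu_a$. Every plain web $g\colon X\to Y$ satisfies
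\begin{equation}\label{eq-explode}
g\mu_X=\mu_Yt\quad\text{for some thin }t.
\end{equation}
This follows from associativity for merges, from naturality for crossings, and by induction from~\eqref{eq-ms} for splits and from~\eqref{eq-leib} for the $\delta_a$. In particular, $\mu_r$ and $\nu_r/[r]!$ identify $S_r$ with a thin object whenever $[r]!$ is a unit.

\begin{lemma}\label{lem-tame}
One can identify $\St\ot X$ with a thin object, for each upward word $X$, in such a way that $1_\St\ot g$ is thin for every morphism $g$ of $\cW$ between upward words.
\end{lemma}

\begin{proof}
By a \textit{chart} of $X$ we mean a morphism $\mu_X\colon T_X\to X$ with thin source, together with a section $\sigma_X$ of $1_\St\ot\mu_X$ such that $\sigma_X(1\ot\mu_X)$ is thin. A chart identifies $\St\ot X$ with the image of this thin idempotent. Charts of $X$ and $Y$ give a chart $\mu_X\ot\mu_Y$ of $X\ot Y$: apply $\sigma_X$, braid $\St$ over to $Y$, apply $\sigma_Y$ and braid back.

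Call $g\colon X\to Y$ \textit{tame} if $1_\St\ot g$ is thin in the given charts. Equivalently, $1_\St\ot g\mu_X=(1_\St\ot\mu_Y)t$ with $t$ thin. Crossings are tame, and tame morphisms are closed under composition and tensor product. There is also a cancellation rule. If $h$ and $hg$ are tame and $\Gamma(1_\St\ot h)$ is split injective, then $g$ is tame, since $1_\St\ot h$ has a thin retraction. The dual rule holds for split surjections. In the red case $\St\ot M$ is projective and injective for every module $M$, so it is enough that $\Gamma(h)$ be injective or surjective, respectively.

\smallskip
\noindent\underline{Black generators.} Lemma~\ref{lem-split} with $a=\ell$ gives a plain section of $1_\St\ot\mu_\ell$. Using $\psi_a$, we get a plain section of every $1_\St\ot\mu_a$. By~\eqref{eq-explode} these are charts, and plain webs are tame. Lemma~\ref{lem-split} and~\eqref{eq-ses} also show that $\Gamma(1_\St\ot c_{\ell-1,1})$ is split injective. Hence $\partial_z$ is tame by~\eqref{eq-tors}.

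\smallskip
\noindent\underline{Red generators.} Since $s_{\ell-1,1}\iota=c_{\ell-1,1}d_1\iota=0$, all proper splits of $\Sigma$ kill $\iota$. So~\eqref{eq-ms} gives $s_{\ell,\ell-1}m_{\ell-1,\ell}(1\ot\iota)=A^{\ell(\ell-1)}\beta_{\ell-1,\ell}(1\ot\iota)$. Precomposing with $\rho$ shows that $(1\ot\iota)\rho$ is plain.

Let $\mathrm{ev}$ and $\mathrm{coev}$ be the thin self-duality of $\St$. Since $\qb{2\ell-1}{\ell}$ is a unit, $m_{\ell-1,\ell}$ splits, and so $\mu_{2\ell-1}$ has a plain section $\tau$. Put
\[
\mu_L=(\mathrm{ev}\ot1_L)(1_\St\ot\rho\mu_{2\ell-1}),\qquad \sigma_L=\mathrm{coev}\ot\tau\rho^{-1}.
\]
Then $(1\ot\mu_L)\sigma_L=1$. The morphism $\iota\mu_L$ is plain, and therefore so is $\sigma_L(1\ot\mu_L)$. Thus we have a chart of $L$ in which $\iota$ is tame. By cancellation, $\rho$ and $\cu_L$ are tame by~\eqref{eq-fr1}, and then the red cap is tame by the red Kauffman relation.

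The red version of~\eqref{eq-explode} identifies $L_n$ with the image of a red Temperley--Lieb idempotent, and red merges and splits with red Temperley--Lieb morphisms. This gives charts of the $L_n$ in which these vertices are tame. Finally, the $d_n$ are tame by~\eqref{eq-fr2}, induction and cancellation.

\smallskip
\noindent\underline{Arbitrary webs.} As in Alexander's theorem, every web between upward words is a right partial trace of a composite $f\colon X\ot W\to Y\ot W$ of the generators above and upward crossings, with $W$ upward; compare~\cite{JSV}. Put $\St$ to its left, insert $1=(1\ot\mu_W)\sigma_W$ on the outgoing copy of $W$, and slide $\mu_W$ around the trace. Since $f$ is tame, precomposing with $1\ot\mu_X$ gives $1\ot\mu_Y$ composed with the partial trace over $T_W$ of a thin morphism. This trace is thin, so the web is tame.
\end{proof}

Call an object \textit{Steinberg} if it is a summand of $\St\ot X$ for some $X$.

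\begin{proposition}\label{prop-st}
The functor $\Gamma$ is bijective on $\Hom_\cW(X,Y)$ if $X$ or $Y$ is Steinberg.
\end{proposition}

\begin{proof}
By duality it suffices to treat $\Hom(\one,\St\ot X\ot Y^*)$ with $X,Y$ upward. By the zigzag identity, $\St$ is a summand of $\St\ot\St^*\ot\St$. So the target is a summand of $(\St\ot X)\ot(\St\ot Y)^*\ot\St$, which is isomorphic to a thin object. This gives surjectivity.

If $\Gamma(f)=0$, then $1_\St\ot f=0$ by Lemma~\ref{lem-tame}, applied after bending $Y^*$ down. Hence $\mathrm{coev}\ot f=0$. The zigzag identity, applied to the factor $\St$ of the target, recovers $f$ from $\mathrm{coev}\ot f$. So $f=0$.
\end{proof}

\subsection{Webs modulo Steinberg edges}\label{sub-stable}

Assume that some quantum number is not a unit. Let $\cS$ be the full category of modules which are summands of objects $\Gamma(X)$. In both $\cW$ and $\cS$, let $\cI$ be the tensor ideal of morphisms factoring through Steinberg objects. We write $\equiv$ for equality modulo $\cI$.

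The value of a $\St$-circle gives $[\ell]\equiv0$. The thin decompositions $S_r\ot V\cong S_{r+1}\oplus S_{r-1}$ for $1\leq r\leq\ell-2$ give the usual truncated fusion rules modulo $\cI$. Thus every $V^{\ot n}$ becomes a sum of objects $S_r$ with $r\leq\ell-2$, and $D\ot S_r\cong S_{\ell-2-r}$.

\begin{proposition}\label{prop-stable}
The induced functor $\cW/\cI\to\cS/\cI$ is fully faithful.
\end{proposition}

\begin{proof}
\noindent\underline{The edge $\Sigma$.} The target of $\delta_\ell$ is Steinberg, so $\beta_{\ell,\ell}\equiv A^{\ell^2}$ by~\eqref{eq-thick}. Taking a partial trace and using the twist relation, we see that a $\Sigma$-circle is congruent to a unit of $R$. Hence $\Sigma$ is invertible modulo $\cI$, and any two $\Sigma$-labeled tangles with the same boundary agree up to a unit. We write $\Sigma^n$ for its powers, with $n\in\Z$.

Proper splits of $\Sigma$ lie in $\cI$, so~\eqref{eq-ms} gives $s_{1,\ell}m_{\ell,1}\equiv A^\ell\beta_{\ell,1}$. By~\eqref{eq-digon} it follows that $\beta_{1,\ell}\beta_{\ell,1}\equiv A^{2\ell}$. Together with~\eqref{eq-fr1}, this shows that a crossing between two different labels among $V,L,\Sigma$ can be changed at the cost of a unit.

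\smallskip
\noindent\underline{Removing the other edges.} Call a word in $V,L,\Sigma,\Sigma^*$ \textit{basic}. The maps $\varphi_a,\psi_a$, and the iterated red merges and normalized splits, exhibit every word $X$ as a summand of a basic word. We denote the projection by $\varphi_X$ and the inclusion by $\psi_X$. Call a morphism between basic words basic if it is a combination of webs with edges $V,L,\Sigma$ and coupons $\partial_z$, $\iota$, $d_n\varphi_{n\ell}$. Here the targets $D$ and $L_{n-1}$ are viewed as images of Jones--Wenzl projectors.

We claim that each generator $g\colon X\to Y$ satisfies $g\varphi_X\equiv\varphi_Yg'$ with $g'$ basic. Consider an iterated merge from a word in $\Sigma$ and $V$ to $S_a$. If it involves at least $\ell$ letters $V$, then it lies in $\cI$. Otherwise it is a multiple of $\varphi_a$ composed with crossings. This proves the claim for merges. For splits, use~\eqref{eq-ms} repeatedly and discard the terms containing a proper split of $\Sigma$. Red merges and splits are handled by~\eqref{eq-explode}. If $\ell\mid a$, then $S_{a-1}$ is Steinberg and $\delta_a\equiv0$. If $\ell\nmid a$ and $a\geq2$, then $M_a^-$ has a section made of splits and a crossing, so~\eqref{eq-leib} reduces the claim for $\delta_a$ to that for $\delta_{a-1}$. Finally $\rho\equiv0$, and the remaining generators satisfy the claim by definition.

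In particular, $\psi_X\varphi_X$ is congruent to a basic morphism, and so is $\psi_Yg\varphi_X$ for each generator $g$. Inserting $1=\varphi\psi$ on every edge, we find that every web between basic words is congruent to a basic morphism. By duality and the fusion rules, it remains to compare the spaces
\[
H_{r,k,n}=\Hom(\one,S_r\ot L_k\ot\Sigma^n),\qquad 0\leq r\leq\ell-2,\quad k\geq0,\quad n\in\Z,
\]
in the two quotient categories. In the black case $k=0$.

\smallskip
\noindent\underline{Spanning sets.} In a basic web representing an element of $H_{r,k,n}$, pull all coupons to the bottom and bend their inputs up. What remains is a tangle. By the first step it separates, up to a unit, into a $V$-tangle, an $L$-tangle and a standard $\Sigma$-tangle.

In the black case at most one coupon can survive. Indeed, $D\ot D\cong\one$ modulo $\cI$, so $\beta_{D,D}$ is congruent to the inverse twist $(-1)^\ell A^{-\ell(\ell-2)}$. By~\eqref{eq-sign} this is congruent to $-A^{\ell^2}$. Naturality of the braiding gives $-\partial_z\ot\partial_{z'}\equiv\partial_{z'}\ot\partial_z$. Since $2$ is a unit, \eqref{eq-tors} gives $\partial_z\ot\partial_{z'}\equiv0$. Temperley--Lieb morphisms between different $S_r$ vanish, and those from $S_r$ to itself are scalars. So in $\cW/\cI$ the only possibly non-zero spaces are the targets of the surjections
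\begin{equation}\label{eq-black}
R/[\ell]\to H_{0,0,0},\qquad \Ann_R[\ell]\to H_{\ell-2,0,-1},\quad z\mapsto\partial_z.
\end{equation}

In the red case write $d_n$ also for $d_n\varphi_{n\ell}$, and write $f\sim g$ if $f$ and $g$ generate the same tensor ideal of $\cW/\cI$. Since $\beta_{\ell,\ell}$ is scalar, $f\ot\iota\sim f(1\ot\iota)$ whenever the last input of $f$ is $\Sigma$. The partial trace of $s^{\mathrm{red}}_{n-1,1}m^{\mathrm{red}}_{n-1,1}$ over $L$ is $\pm(n+1)\neq0$. Hence~\eqref{eq-fr2} gives $d_{n+1}\ot\iota\sim d_n$ and $d_1\ot\iota\equiv0$. It follows that
\[
d_n\ot d_{n'}\sim d_{n+n'}\ot\iota^{\ot n'}\ot d_{n'}\equiv0.
\]
If exactly one $d_n$ occurs, then~\eqref{eq-fr2} removes all copies of $\iota$ or kills the web. If none occurs, then we are left with $\iota^{\ot n}$. This kills all red cups, since $\omega_\ell\equiv0$, and so it factors through $L_n$. Thus in $\cW/\cI$ all the spaces vanish except possibly
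\begin{equation}\label{eq-red}
H_{0,n,n}\quad(n\geq0)\qquad\text{and}\qquad H_{\ell-2,n-1,-n}\quad(n\geq1),
\end{equation}
and these have dimension at most one.

\smallskip
\noindent\underline{Comparison.} For $n\geq1$ the sequence~\eqref{eq-ses} with $(a,b)=(n\ell,\ell)$ splits and has Steinberg kernel. So $\varphi_{n\ell}\colon\Sigma^n\to S_{n\ell}$ is an isomorphism in $\cS/\cI$. We must therefore compute the maps $S_r\ot L_k\to S_{n\ell}$ and $S_{n\ell}\to S_r\ot L_k$ modulo $\cI$.

In the red case, (F3) shows that these are spanned by the inclusions $L_n\to S_{n\ell}$ and by the $d_n$, all of which come from webs. If such an inclusion factored through an injective module, then $S_{n\ell}$ would contain the injective hull of $L_n$, which has length at least three. The dual argument applies to $d_n$. So the spaces~\eqref{eq-red} are one-dimensional in $\cS/\cI$, all others vanish, and we are done.

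In the black case $S_r$ is also a Weyl module. By~\eqref{eq-formulas}, $\Hom(S_r,S_{n\ell})=0$ unless $r=n=0$. A morphism in $\cI$ is a partial trace over $\St$. As $\St$ has only scalar endomorphisms, $H_{0,0,0}=R/[\ell]$ in $\cS/\cI$.

Let $n\geq1$. A map $S_{n\ell}\to S_r$ corresponds to a highest weight vector $zF^{(i)}v$ in the Weyl module $S_{n\ell}^*$, where $v$ is the generator and $n\ell=r+2i$. The condition on $z$ is
\[
z\qb{r+i+t}{t}=0\qquad(1\leq t\leq i).
\]
Suppose $z\neq0$. Taking $t=1$ gives $\ell\mid r+i+1$. We also have $i<\ell$, because $\qb{r+i+\ell}{\ell}$ is a unit in residue characteristic zero. Hence $r+i+1=\ell$, which forces $n=i=1$ and $r=\ell-2$. The resulting maps are precisely the $\partial_z$, since $\partial_z(x^{\ell-1}y)\doteq zx^{\ell-2}$.

It remains to see that a map $\Sigma\to D$ in $\cI$ is zero. Let $R_0$ be the localization of $\Q[A^{\pm1}]$ at the preimage of the maximal ideal of $R$. The modules $\St\ot\Sigma$ and $\St\ot D$ are tilting over $R_0$ by Lemma~\ref{lem-split}. By (F1), every map between them is an $R$-linear combination of maps defined over $R_0$. The partial traces of the latter vanish, since $\Ann_{R_0}[\ell]=0$. Thus both maps in~\eqref{eq-black} are bijective in $\cS/\cI$, and all other spaces vanish there.
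\end{proof}

\subsection{Diagrammatic descriptions of $\Sym_R$ and $\Repp$}

\begin{proposition}\label{prop-ff}
In both the black and the red case, $\Gamma$ is fully faithful on $\cW$.
\end{proposition}

\begin{proof}
If all quantum numbers are units, then this is Proposition~\ref{prop-st}. Otherwise, fullness follows from Propositions~\ref{prop-st} and~\ref{prop-stable}.

For faithfulness, note that the dimension $\pm[\ell-1]$ of $D$ is a unit. So a morphism $f_0\colon\one\to X$ can be recovered from $1_D\ot f_0$, and it suffices to consider $f\colon D\to X$ with $\Gamma(f)=0$. Write $c=c_{\ell-1,1}\colon D\to\St\ot V$ and $m=m_{\ell-1,1}$.

By Proposition~\ref{prop-stable}, $f$ factors through a morphism $D\to\St\ot Y$. Bend this to a morphism $\St\ot D\to Y$. Since $1_\St\ot c$ has a retraction, we obtain $f=gc$ for some $g\colon\St\ot V\to X$. Now $\Gamma(g)$ kills the image of $c$. By~\eqref{eq-ses} and fullness, $\Gamma(g)=\Gamma(um)$ for some morphism $u\colon\Sigma\to X$ of $\cW$. Proposition~\ref{prop-st} gives $g=um$. Hence $f=umc=0$, by associativity and~\eqref{eq-kauff}.
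\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm-main}, (a)$\Rightarrow$(b)$\Rightarrow$(c))]
The $\Hom$-spaces of $\Sym_R$ commute with localization, since they are defined by finitely many linear equations. So do those of $\SymSp_R$, since the annihilators of the $\Phi_a(q^2)$ commute with localization. If $R$ is admissible, then so is its localization at each maximal ideal, and Proposition~\ref{prop-ff} gives (b). All generators, crossings, cups and caps have valence at most four, so (b) implies (c).
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm-all})]
By Proposition~\ref{prop-ff}, only essential surjectivity is left. The classification of indecomposable modules is known, see~\cite{Ch}. We include a short derivation of the form we need.

By (F3) and duality, the projective module $P_r\ot L_k$ has head $S_r\ot L_k$. So the indecomposable projectives are the $P_r\ot L_k$ and the $\St\ot L_k$.

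Let $M$ be indecomposable and not projective. We claim that some Heller shift $\Omega^nM$, $n\in\Z$, is simple. Otherwise each $\Omega^nM$ has Loewy length two, with radical equal to its socle. Let $t_n(i)$ be the multiplicity of $M_i$ in the head of $\Omega^nM$. This is also its multiplicity in the socle of $\Omega^{n+1}M$. Counting composition factors in projective covers gives
\[
t_{n+1}(i)+t_{n-1}(i)=t_n(i+1)+t_n(i-1),\qquad t_n(0)=0.
\]
By induction, $t_n(i)=\sum_{j=0}^{i-1}t_{n-i+1+2j}(1)$. For fixed $n$ this vanishes for all large $i$, and its terms are non-negative. So all $t_n(1)$ vanish, and hence all $t_n(i)$ do. This is a contradiction.

By~\eqref{eq-ses}, the functor $\Omega^{-1}$ on the stable category is given by tensoring with $\Sigma\ot D$, and $\Sigma^n\ot S_r$ is stably isomorphic to $S_{n\ell+r}$. Hence $M$ or $M^*$ is stably isomorphic to $S_{n\ell+r}\ot L_k$ for some $n,k\geq0$ and $r\leq\ell-2$. By (F3), this module has Loewy length at most two and no projective composition factor. So it has no projective summand, and it is isomorphic to $M$ or $M^*$. Thus every indecomposable module is isomorphic to the image of an object of $\FrSp_\kk$.
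\end{proof}

\section{Unbounded valence in positive characteristic}\label{sec-p}

\subsection{Heights and a chain of tensor ideals}

Let $\kk$ be a field of characteristic $p>0$ in which $q$ is a root of unity, and let $\ell\geq2$ be minimal with $[\ell]=0$. We use the quantum Lucas theorem: $\qb{a}{t}\neq0$ in $\kk$ if and only if each digit of $t$ is at most the corresponding digit of $a$, for the place values $1,\ell,\ell p,\ell p^2,\dots$. Let $\cO$ be the localization of $\Z[A^{\pm1}]$ at the kernel of its map to $\kk$. We keep the notation $\St=S_{\ell-1}$ and $\Sigma=S_\ell$, and from now on we fix
\[
n=\ell p-1,\quad b=\ell p-\ell,\quad X=S_{\ell p},\quad Y=S_b\ot\Sigma,\quad Z=S_n,\quad \pi=m_{b,\ell}\colon Y\to X.
\]

\begin{lemma}\label{lem-tilt}
Over $\cO$, the modules $S_{b-1}$ and $Z$ are summands of $\St\ot T$ with $T$ tilting, and $Z$ is self-dual. The modules $\St\ot Y$, $Z\ot Y$ and $Z\ot X$ are tilting.
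\end{lemma}

\begin{proof}
For $i<p$ and $r<\ell$, the merge $\Sigma^{\ot i}\ot S_r\to S_{i\ell+r}$ splits by~\eqref{eq-digon} and the Lucas theorem. By Lemma~\ref{lem-split}, $\St\ot\Sigma$ is a summand of $\St\ot\St\ot V$, and $Z\ot X$ is a summand of $Z\ot Z\ot V$. Finally, $\omega_n$ is non-degenerate by~\eqref{eq-formulas}. All claims follow.
\end{proof}

For the rest of this subsection we work over $\kk$. The elements $E^{(t)}$ with $0\leq t\leq n$ span a local Frobenius algebra $\mathsf H\cong\kk[e,f]/(e^\ell,f^p)$ with socle $\kk E^{(n)}$. The coproduct makes the finite-dimensional weight-graded $\mathsf H$-modules into a rigid monoidal category. Its projective objects are the free modules, and they form a two-sided tensor ideal. The module $Z$ is free of rank one.

Call a map \textit{null} if it factors through a free $\mathsf H$-module, and put
\[
\cK_c=\{\text{intertwiners }g\mid g\ot\pi^{\ot c}\text{ is null}\}.
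\]
Using the braiding, we see that $\cK_0\subset\cK_1\subset\cdots$ are tensor ideals of $\Repp$.

\begin{lemma}\label{lem-ghost}
We have $1_\St\in\cK_1$. If $0\to M'\to M\to M''\to0$ is exact with $1_M\in\cK_1$ and $1_{M''}\in\cK_c$, then $1_{M'}\in\cK_{c+1}$.
\end{lemma}

\begin{proof}
The kernel of the merge $\St\ot Z\ot V\to\St\ot X$ has a good filtration, and $\St\ot Y$ is tilting. By (F2), $1_\St\ot\pi$ lifts to $\St\ot Z\ot V$, which is free over $\mathsf H$.

The second claim is a form of the ghost lemma. The map $1_{M'}\ot\pi$ becomes null after composition with $M'\ot X\to M\ot X$. So in the stable category of graded $\mathsf H$-modules it factors through $Q=\Omega(\kk)\ot M''\ot X$. Then $1_{M'}\ot\pi\ot\pi^{\ot c}$ factors stably through $1_Q\ot\pi^{\ot c}$, which is null.
\end{proof}

\begin{definition}(\textbf{Height})
Put $h(S_a)=\lfloor a/\ell\rfloor=-h(S_a^*)$ and extend $h$ additively to words. The \textit{height} of a morphism $W\to W'$ between words is $h(W')-h(W)$.
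\end{definition}

\begin{lemma}\label{lem-height}
Every morphism of positive height lies in some $\cK_c$.
\end{lemma}

\begin{proof}
Let $\cC_h$ be the class of modules which are quasi-isomorphic to a bounded complex $C$ of tilting modules with $C^i$ Steinberg for all $i\neq-h$. Then $\cC_h\ot\cC_{h'}\subset\cC_{h+h'}$ and $\cC_h^*=\cC_{-h}$. By (F2), each module $\St\ot M$ lies in every $\cC_h$. Taking cones shows that the quotient of $\St\ot M$ by a submodule in $\cC_h$ lies in $\cC_{h+1}$.

We have $S_r\in\cC_0$ for $r<\ell$. For $i\geq1$, Lemma~\ref{lem-frob} gives $S_{i\ell-1}\cong\St\ot L_{i-1}$. The exact sequence
\[
0\to S_{i\ell-2}\ot S_r\to S_{i\ell-1}\ot S_{r+1}\to S_{i\ell+r}\to0
\]
then shows by induction that $S_{i\ell+r}\in\cC_i$. So every word $W$ lies in $\cC_{h(W)}$.

By duality we may assume that the morphism is $g\colon\one\to W$ with $h(W)>0$. Choose a complex $C$ for $W$ as above. By (F2), $g$ lifts to the module $M$ of cycles in $C^0$. This module has a finite resolution $0\to M\to C^0\to C^1\to\cdots$ by Steinberg modules. By Lemma~\ref{lem-ghost}, $1_M$ lies in some $\cK_c$, and so does $g$.
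\end{proof}

\begin{proposition}\label{prop-uniform}
For each $N$ there is a $c$ with the following property. Every morphism of positive height in the linear monoidal subcategory of $\Sym_\kk$ generated in valence at most $N$ lies in $\cK_c$.
\end{proposition}

\begin{proof}
By~\eqref{eq-formulas} and the Lucas theorem, the monomials $x^{a-v}y^v$ with a fixed value of $\lfloor v/\ell p\rfloor$ span a direct summand of the $\mathsf H$-module $S_a$. All these summands are free, except possibly one of dimension less than $\ell p$.

So a word with at most $N$ letters is the sum of a free $\mathsf H$-module and a module of bounded dimension whose weights lie in an interval of bounded length. The latter is defined over the finite field $\mathbb F_p(A)$. Up to shifting weights by multiples of the order of $q$, only finitely many modules occur in this way. Such shifts do not affect the action on tensor products.

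In each of these finitely many modules, the homogeneous $\mathsf H$-invariant vectors $v$ with $v\ot\pi^{\ot c}$ null span a subspace which increases with $c$. These subspaces stabilize. By duality and Lemma~\ref{lem-height}, one ideal $\cK_c$ therefore contains all morphisms of positive height and valence at most $N$.

Height is additive under composition and tensor product. Hence any web of positive height built from morphisms of valence at most $N$ has a vertex of positive height, and so it lies in $\cK_c$.
\end{proof}

\subsection{Intertwiners outside the ideals}

Let $W=S_b\ot S_{2\ell-2}\ot S_b$. We construct the required morphisms over $\cO$, so that they can be transported to any ring which maps to $\kk$.

\begin{proposition}\label{prop-G}
Over $\cO$ there are intertwiners $\xi\colon\one\to W$ and $G_i\colon X^{\ot i}\to W\ot Y^{\ot i}$, for $i\geq0$, such that
\[
(1_W\ot\pi^{\ot i})G_i=\xi\ot1
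\]
and $\xi$ is not null over $\kk$.
\end{proposition}

\begin{proof}
\noindent\underline{A splitting.} Lemma~\ref{lem-frob} applies over $\cO'=\cO/[\ell]$. Put $J=L_{p-1}\subset S_b$, so that merging identifies both $\St\ot J$ and $J\ot\St$ with $Z$. The kernel of $\pi$ is $S_{b-1}\ot\St$. Thus the obstruction to splitting $1_J\ot\pi$ lies in
\[
\Ext^1(\one,X^*\ot J^*\ot J\ot S_{b-1}\ot\St).
\]
By Lemma~\ref{lem-tilt}, the module on the right is a summand of $(Z\ot X)^*\ot Z\ot T$ with $T$ tilting. It is therefore tilting, and $1_J\ot\pi$ has a section $\sigma'$ by (F2).

Now $1_\St\ot\sigma'$ is a section of $1_Z\ot\pi$ over $\cO'$. By (F1) it lifts to a map $\sigma\colon Z\ot X\to Z\ot Y$ over $\cO$. The composite $(1\ot\pi)\sigma$ is the identity modulo $[\ell]$, hence invertible. After correcting $\sigma$ by its inverse, we may assume that $\sigma$ is a section.

Braiding $Z$ to each factor in turn, applying $\sigma$ and braiding back gives a section
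\[
\sigma_i\colon Z\ot X^{\ot i}\to Z\ot Y^{\ot i}
\]
of $1\ot\pi^{\ot i}$. By naturality of the braiding, its reduction modulo $[\ell]$ has the form $1_\St\ot\sigma_i'$.

\smallskip
\noindent\underline{Dividing by $[\ell]$.} Put
\[
g=(1\ot m_{\ell-1,\ell-1}\ot1)(s_{b,\ell-1}\ot s_{\ell-1,b})\colon Z\ot Z\to W,\qquad \widetilde G_i=(g\ot1)(1_Z\ot\sigma_i)(\omega_n\ot1).
\]
We claim that $\widetilde G_i$ vanishes over $\cO'$. Under $Z\ot Z\cong J\ot\St\ot\St\ot J$ we have $\omega_n=(1\ot\omega_{\ell-1}\ot1)\omega_b$, and $\sigma_i$ does not touch the two factors $\St$. By~\eqref{eq-ms} and Lemma~\ref{lem-frob}, the two splits in $g$ become scalar multiples of the inclusions $J\ot\St\subset S_b\ot\St$ and $\St\ot J\subset\St\ot S_b$. Since $m_{\ell-1,\ell-1}\omega_{\ell-1}=0$, the claim follows.

As $\cO$ is a domain, $G_i=\widetilde G_i/[\ell]$ is an intertwiner. The required equation holds with $\xi=G_0=g\omega_n/[\ell]$.

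\smallskip
\noindent\underline{The invariant $\xi$.} By~\eqref{eq-formulas}, the coefficient of $y^b\ot x^{2\ell-2}\ot x^{b-\ell+1}y^{\ell-1}$ in $g\omega_n$ is a unit times $\qb{n}{b}\qb{b}{\ell-1}$. This is a unit times $[b]$, and $[b]/[\ell]$ has residue $\pm(p-1)$. So $\xi\neq0$ over $\kk$.

By (F2), the invariants of $W$ over $\kk$ form a line. Take the crossingless matching with $\ell-1$ arcs from the middle block to each outer block and $b-\ell+1$ arcs between the outer blocks, and merge each block. In the resulting invariant, the monomial
\[
y^b\ot x^{\ell-1}y^{\ell-1}\ot x^b
\]
has a unit coefficient, because the outer factors determine the state of every arc. Hence this monomial occurs in $\xi$ over $\kk$.

It does not occur in any element of $E^{(n)}W$. Indeed, suppose that a term $E^{(t_1)}\ot E^{(t_2)}\ot E^{(t_3)}$ of the coproduct produces it. Then $t_1=0$. Also $t_2=0$, because $t_2<\ell$ and $\qb{\ell-1+t}{t}=0$ for $0<t<\ell$. This leaves $t_3=n>b$, which is impossible. A null map $\one\to W$ has image in $E^{(n)}W$, so $\xi$ is not null.
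\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm-main}, (c)$\Rightarrow$(a))]
Suppose that $\Sym_R$ is generated in valence at most $N$, and that $R$ maps to a field $\kk$ as above. Choose $c$ as in Proposition~\ref{prop-uniform}. After multiplication by a unit of $\cO$, the map $G_c$ is defined over $\Z[A^{\pm1}]$, and hence over $R$. So its specialization to $\kk$ is generated in valence at most $N$. Since $h(X)=h(Y)=p$, its height is $h(W)=2p-1>0$. Therefore $G_c\ot\pi^{\ot c}$ is null.

Contracting the outputs $Y^{\ot c}$ of $G_c$ with the inputs of $\pi^{\ot c}$ shows that $\xi\ot1_{X^{\ot c}}$ is null. The dimension $\pm[\ell p+1]$ of $X$ is non-zero in $\kk$, so a partial trace shows that $\xi$ is null. This contradicts Proposition~\ref{prop-G}.
\end{proof}

The maps $G_i$ go between upward words. Thus bounded valence already fails for tensor products of symmetric powers, even when dual edges are allowed inside webs.

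\subsection{And with more edges?}

Theorem~\ref{thm-main} concerns edges labeled by symmetric powers and their duals. Over a ring which is not admissible, any presentation of $\Sym_R$ needs vertices of arbitrarily large valence, and we have not given one. Nor have we decided whether Frobenius twisted edges restore bounded valence for a larger subcategory in characteristic $p$.

Such edges cannot give an analog of Theorem~\ref{thm-all} for all fields. At a root of unity in characteristic $p$, the $q$-Schur algebras $S_q(2,d)$ are wild for suitable large $d$, see~\cite{DEMN,EN}. Over an uncountable algebraically closed field there are then uncountably many indecomposable modules. Countably many edge labels produce only countably many, even after splitting idempotents.

\end{document}
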